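\documentclass[preprintnumbers,superscriptaddress,pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The least energy transfer in a position measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A position measurement that confines a particle to an interval of width $\varepsilon$ costs an infinite energy if the collapsed state is rectangular, whereas the ground state of the interval has the finite energy $\pi^2\hbar^2/2m\varepsilon^2$. We show that in general no measurement preserving the position distribution reaches the latter value, and we determine the true minimum. It obeys an exact variational formula for every state. It is bounded from below by an explicit functional of the position density folded with period $\varepsilon$, and we give a necessary and sufficient condition for equality, together with the optimal measurement. The least energy transfer follows explicitly for all levels of the infinitely deep well and for the ground state of the harmonic oscillator, both at every $\varepsilon$, and for the bound states of a wide class of potentials at all sufficiently small $\varepsilon$. For level $n$ of a well of width $a$, two outcomes suffice when $n\pi\varepsilon/a\geq\arccos(-\pi/4)$, and a continuum of outcomes is necessary below this value.
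\end{abstract}

\maketitle

\section{Introduction}

Quantum mechanics assigns to a measurement both a distribution of results and a state for each result. \cite{cohen} Consider a particle of mass $m$ in a one-dimensional potential $V$. Its normalized wave function $\psi$ has finite kinetic and potential energies, and $\rho=|\psi|^2$. We ask two things of a position measurement of resolution $\varepsilon$. First, it leaves the particle in a normalized state $\phi$ that vanishes outside some interval of length $\varepsilon$, called the window. Let $X$ be the set of these states and $dP(\phi)$ their probability, a mixed final state being resolved into pure ones. Second, it finds the particle without transporting it, in the sense that
\begin{equation}
\int_X|\phi(x)|^2\,dP(\phi)=\rho(x). \label{born}
\end{equation}
This holds whenever the measurement operators are functions of $\hat x$. Conversely, every $P$ obeying (\ref{born}) is produced by the operators
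\begin{equation}
\hat M_\phi=\phi(\hat x)/\psi(\hat x), \label{kraus}
\end{equation}
which satisfy $\int\hat M_\phi^\dagger\hat M_\phi\,dP=1$ where $\rho>0$ and can be completed by projections on windows elsewhere. By (\ref{born}) the mean potential energy does not change. The least mean energy transfer is therefore
\begin{equation}
\Delta E=\frac{\hbar^2}{2m}\left(K[\rho]-\|\psi'\|^2\right),\qquad
K[\rho]=\inf_P\int_X\|\phi'\|^2\,dP(\phi), \label{K}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm and $P$ is subject to (\ref{born}). We call the last integral the energy of $P$.

Ye, Kuang, Li, Dai and Liu \cite{ye} pointed out, with the infinitely deep well and the harmonic oscillator as examples, that a rectangular $\phi$ has infinite energy. They proposed instead the ground state of the window $[y,y+\varepsilon]$,
\begin{equation}
\chi_y(x)=\sqrt{2/\varepsilon}\,\sin\left[\pi(x-y)/\varepsilon\right],\qquad \|\chi_y'\|^2=\pi^2/\varepsilon^2, \label{sine}
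\end{equation}
and argued that only the ground state of a slit is relevant. Such divergences were also found in Refs. \cite{bender,sh}, and Sch\"urmann and Hoffmann \cite{sh} proved that $\|\phi'\|\geq\pi/\varepsilon$ on $X$. With $K_0=\|(\sqrt\rho)'\|^2$, which equals $\|\psi'\|^2$ for real $\psi$, the known results give
\begin{equation}
\max\left(\pi^2/\varepsilon^2,\,K_0\right)\leq K[\rho]\leq\pi^2/\varepsilon^2+K_0. \label{known}
\end{equation}
Here $K\geq K_0$ is the convexity of the Fisher information, \cite{bobkov} and the upper bound is the localization formula \cite{ims} for the states $\chi_y\sqrt\rho$. For real $\psi$ the lower bound in (\ref{known}) does not even show that $\Delta E>0$ once $\varepsilon\geq\pi/\sqrt{K_0}$.

Sharp error-disturbance relations are known for the worst case over all states. \cite{blw} Particular smooth measurements with finite energy transfer have been studied for quantum engines \cite{yi,elouard} and recently for first-detection times. \cite{difresco} The problem closest to (\ref{K}) arises in data privacy. Farokhi and Sandberg \cite{farokhi} minimize a weighted Fisher information over bounded noises, and their cost corresponds to $4(K-K_0)$. They obtain an optimality equation containing an unknown multiplier function, which they solve in special cases.

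What, then, is the least energy needed to locate a given particle, and which measurement achieves it? In section II we show that the minimum exists and obeys an exact variational formula. In section III we sharpen the bound $\pi^2/\varepsilon^2$ and find when the new bound is attained. In sections IV and V we solve the problem for the well, the oscillator and other potentials. Section VI returns to the slit, and section VII concludes.

\section{Least energy transfer for an arbitrary state}

It is convenient to admit any finite positive measure $P$ in (\ref{K}). Then $K$ is defined for all real integrable functions, with the value $+\infty$ when no $P$ of finite energy exists. It is positively homogeneous and subadditive, because measures can be scaled and added.

\textit{The infimum in (\ref{K}) is attained, and}
\begin{equation}
K[\rho]=\sup_\theta\int q_\theta\,\rho\,dx,\qquad
q_\theta=\theta'^2-\sqrt{\theta'}\left(\frac1{\sqrt{\theta'}}\right)'', \label{dual}
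\end{equation}
\textit{where $\theta$ runs over the functions with locally bounded third derivative such that $\theta'>0$, $q_\theta$ is bounded, and $\theta(x+\varepsilon)-\theta(x)\leq\pi$ for all $x$.}

The proof uses convex duality in the manner of Lieb's density functional. \cite{lieb} The set $X$ is closed in $L^2$. Let $P_j$ have energies at most $A$ and densities $\rho_j\to\rho$ in $L^1$. The states in $X$ that vanish outside $[-\Lambda,\Lambda]$ and have $\|\phi'\|^2\leq\Lambda$ form a compact set, by Rellich's theorem. Its complement has $P_j$-measure at most $A/\Lambda+\int_{|x|>\Lambda-\varepsilon}\rho_j\,dx$, which tends to zero uniformly in $j$ as $\Lambda\to\infty$. By Prokhorov's theorem a subsequence converges weakly to some $P$. This $P$ has the density $\rho$, since $\int f|\phi|^2dx$ is bounded and continuous on $X$ for bounded $f$. Its energy does not exceed the lower limit of the energies, since $\|\phi'\|^2$ is lower semicontinuous. Hence the infimum is attained, and $K$ is lower semicontinuous on $L^1$.

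By the Hahn-Banach theorem, $K[\rho]$ is then the supremum of $\int q\rho\,dx$ over the bounded $q$ for which $\int qf\,dx\leq K[f]$ for all $f$. This condition means that $\int q|\phi|^2dx\leq\|\phi'\|^2$ on $X$. By Sturm's oscillation theorem it holds exactly when no nonzero real solution of $u''+qu=0$ has two zeros closer than $\varepsilon$. Two real solutions with unit Wronskian can be written in the amplitude-phase form \cite{milne} $u_1+iu_2=e^{i\theta}/\sqrt{\theta'}$, and such a function solves the equation precisely when $q=q_\theta$. The real solutions are the multiples of $\sin(\theta-c)/\sqrt{\theta'}$, so the condition on the zeros reads $\theta(x+\varepsilon)-\theta(x)\leq\pi$. This proves (\ref{dual}).

We shall also need the fact that \textit{a state can be cut at its nodes free of cost}:
\begin{equation}
K[\rho]=\sum_JK[\rho_J], \label{nodes}
\end{equation}
where $J$ runs over the maximal intervals on which $\rho>0$, and $\rho_J$ equals $\rho$ on $J$ and zero elsewhere. Indeed, if $P$ has finite energy $A$, almost every $\phi$ is continuous and $\int|\phi(x)-\phi(x')|^2dP\leq A|x-x'|$. Thus (\ref{born}) holds at every point, and almost every $\phi$ vanishes at the countably many ends of the intervals $J$. Splitting $\phi$ there adds no energy, which gives $K[\rho]\geq\sum_JK[\rho_J]$. Adding the optimal measures of the $\rho_J$ gives the reverse inequality.

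\section{A state-dependent uncertainty relation and its optimal measurement}

We fold the density with period $\varepsilon$, and define
\begin{equation}
R(x)=\sum_{l=-\infty}^{\infty}\rho(x+l\varepsilon),\qquad I=\int_0^\varepsilon\frac{dx}{R}. \label{R}
\end{equation}
The function $\sqrt R$ is continuous and has a square-integrable derivative over a period, because $K_0<\infty$. Our central result has two parts. The first is that \textit{for every state and every $\varepsilon$,}
\begin{equation}
K[\rho]\;\geq\;B[\rho]\equiv\int_0^\varepsilon\left[(\sqrt R)'\right]^2dx+\frac{\pi^2}{I}\;\geq\;\frac{\pi^2}{\varepsilon^2}\int\rho\,dx, \label{main}
\end{equation}
\textit{and the last inequality is strict unless}
\begin{equation}
\int\rho(x)e^{2\pi ilx/\varepsilon}dx=0\quad\text{for all }l=2,3,\ldots. \label{harm}
\end{equation}

To prove it, take any $P$ of finite energy and set $\Phi(x)=\sum_l(-1)^l\phi(x+l\varepsilon)$. As a function of $\phi$, this is a vector in $L^2(P)$, which we regard as a real Hilbert space with norm $|\cdot|_P$. For each $\phi$ at most one term of the sum is nonzero. Therefore
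\begin{equation}
\Phi(x+\varepsilon)=-\Phi(x),\qquad|\Phi|_P^2=R,\qquad|\Phi'(x)|_P^2=\sum_l\int|\phi'(x+l\varepsilon)|^2dP, \label{Phi}
\end{equation}
and the energy of $P$ is $\int_0^\varepsilon|\Phi'|_P^2dx$. Suppose that $R>0$ and write $\Phi=\sqrt R\,\mathbf e$ with $|\mathbf e|_P=1$. Then
\begin{equation}
|\Phi'|_P^2=\left[(\sqrt R)'\right]^2+R\,|\mathbf e'|_P^2. \label{polar}
\end{equation}
Within one period $\mathbf e$ travels on the unit sphere to its antipode, so its path has length at least $\pi$. The Schwarz inequality gives
\begin{equation}
\pi^2\leq\left(\int_0^\varepsilon|\mathbf e'|_P\,dx\right)^2\leq I\int_0^\varepsilon R\,|\mathbf e'|_P^2\,dx, \label{length}
\end{equation}
and $K\geq B$ follows. If $R(x_0)=0$, then $R=O(|x-x_0|)$ and $I=\infty$, and it suffices to use $|(\sqrt R)'|\leq|\Phi'|_P$.

The second inequality in (\ref{main}) is a known inequality on the circle, \cite{ehl} and the elimination of a phase as in (\ref{polar}) is familiar from magnetic rings. \cite{rings} For $R>0$ we introduce
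\begin{equation}
C=\frac\pi I,\qquad\theta(x)=C\int_0^x\frac{dx'}{R(x')},\qquad q=q_\theta=\frac{4C^2-2RR''+R'^2}{4R^2}, \label{theta}
\end{equation}
where $q$ will be used only for piecewise smooth $R$. Since $\theta(x+\varepsilon)=\theta(x)+\pi$, the function $f=\sqrt R\,e^{i\theta}$ is antiperiodic. It satisfies $\int_0^\varepsilon|f'|^2dx=B$ and $\int_0^\varepsilon|f|^2dx=\int\rho\,dx$. Its Fourier expansion gives the inequality, with equality only if $f$ is a combination of $e^{\pm i\pi x/\varepsilon}$. In that case $R=|f|^2$ has no harmonics beyond the first, which is (\ref{harm}). If $R$ has a zero, the same argument applies to $f=\pm\sqrt R$, with the sign changed once per period at that zero.

For the second part, split $R=S+T$ with
\begin{equation}
S(x)=\sum_{l\leq0}\rho(x+l\varepsilon),\qquad T(x)=\sum_{l\geq1}\rho(x+l\varepsilon),
\end{equation}
and regard $G=S/R$ as a function of $\theta$. \textit{Let $R>0$. Then $K[\rho]=B[\rho]$ if and only if the distribution}
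\begin{equation}
\mu=\frac12\left(\frac{d^3G}{d\theta^3}+4\frac{dG}{d\theta}\right) \label{mu}
\end{equation}
\textit{is nonnegative. In that case the optimal $P$ is unique up to phases. It consists of the states $u_y/\|u_y\|$, taken with weights $\|u_y\|^2d\mu(\theta(y))$, where}
\begin{equation}
u_y(x)=\sqrt{R(x)}\,\sin\left[\theta(x)-\theta(y)\right]\ \text{ for }y\leq x\leq y+\varepsilon,\qquad u_y(x)=0\ \text{ otherwise}. \label{uy}
\end{equation}

Let $s(\theta)=\sin^2\theta$ on $[0,\pi]$ and $s=0$ elsewhere. Suppose first that $K=B$, and take an optimal $P$. Equality in (\ref{length}) forces $\mathbf e$ to follow a great circle with speed $C/R$, so that $\mathbf e=\mathbf e_1\cos\theta+\mathbf e_2\sin\theta$. Almost every $\phi$ is then, on its window, a combination of $\sqrt R\cos\theta$ and $\sqrt R\sin\theta$. It vanishes at the left end $y$, so it is a multiple of $u_y$. Equation (\ref{born}) becomes the convolution $\rho/R=s*\nu$ in the variable $\theta$, with a measure $\nu\geq0$. Summing over the shifts by $0,-\pi,-2\pi,\ldots$ we obtain
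\begin{equation}
G(\theta)=\int_{c\leq\theta}\sin^2(\theta-c)\,d\nu(c).
\end{equation}
Differentiation gives $\mu=\nu\geq0$, which also proves uniqueness.

Conversely, let $\mu\geq0$. Since $s$ has compact support and $s'''+4s'=2\delta(\theta)-2\delta(\theta-\pi)$, we have $s*\mu=G(\theta)-G(\theta-\pi)=\rho/R$. Thus the states (\ref{uy}) obey (\ref{born}). Summing over all shifts by multiples of $\pi$ gives $\int\sin^2(\theta-c)d\mu(c)=1$ for every $\theta$. Replacing $\theta$ by $\theta+\pi/2$ and by $\theta+\pi/4$ then gives $\int\cos^2(\theta-c)d\mu=1$ and $\int\sin(\theta-c)\cos(\theta-c)d\mu=0$. The energy is consequently
\begin{equation}
\int d\mu(c)\int_0^\varepsilon\left\{\left[\sqrt R\sin(\theta-c)\right]'\right\}^2dx=\int_0^\varepsilon\left\{\left[(\sqrt R)'\right]^2+R\theta'^2\right\}dx=B,
\end{equation}
and the proof is complete.

In the applications $\rho$ is positive on one interval $J$ longer than $\varepsilon$ and zero outside. It is of class $C^3$ on the closure of $J$, has $\rho=\rho'=0$ at a finite end, and decays exponentially with its derivatives at an infinite end. Then $\rho''$ can only jump upward at the left end and downward at the right end. The point masses of $\mu$ are $(T[S'']-S[T''])/2C^2$, where the brackets denote jumps. They are never negative, because $S''$ can jump downward only where $T=0$, and $T''$ upward only where $S=0$.

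Between the jumps, substitution of $d/d\theta=(R/C)\,d/dx$ in (\ref{mu}) gives $\mu=RD/2C^3$ with
\begin{equation}
D=TS'''-ST'''+4q\,(TS'-ST'). \label{D}
\end{equation}
Differentiating $4qR^2$ in (\ref{theta}), we also find
\begin{equation}
LR=0,\qquad D=R\,LS,\qquad\text{where}\quad Lf\equiv f'''+4qf'+2q'f. \label{L}
\end{equation}
So \textit{for these densities $K=B$ if and only if $D\geq0$ between the jumps.}

\section{Energy transfer in the infinitely deep well}

Let the particle be in level $n$ of a well of width $a$, with energy $E_n=(n\pi\hbar)^2/2ma^2$. We put
\begin{equation}
w=\frac{n\pi\varepsilon}{a},\qquad w_c=\arccos\left(-\frac\pi4\right)\approx0.7875\,\pi.
\end{equation}
For $w<\pi$ write $\pi=Nw+b$ with $N$ an integer and $0\leq b<w$, and define
\begin{equation}
b_1=b,\quad\alpha_1=\frac{N+1}2,\quad\beta_1=-\frac{\sin(w-b)}{2\sin w};\qquad
b_2=w-b,\quad\alpha_2=\frac N2,\quad\beta_2=\frac{\sin b}{2\sin w};
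\end{equation}
\begin{equation}
d_j=\sqrt{\alpha_j^2-\beta_j^2},\qquad I_j=\frac2{d_j}\arctan\frac{d_j\tan(b_j/2)}{\alpha_j+\beta_j},
\end{equation}
the limit being taken when $d_j=0$. \textit{The least energy transfer is}
\begin{equation}
\frac{\Delta E}{E_n}=
\begin{cases}
\dfrac{2\pi}{I_1+I_2}-\dfrac2\pi\left(d_1^2I_1+d_2^2I_2\right), & 0<w\leq w_c,\\[3mm]
\dfrac\pi4\tan(\pi-w), & w_c\leq w<\pi,\\[2mm]
0, & w\geq\pi.
\end{cases} \label{well}
\end{equation}

By (\ref{nodes}) and a change of scale, it is enough to treat $\rho=\sin^2x$ on $(0,\pi)$ with windows of length $w$, and then $\Delta E/E_n=2K/\pi-1$. For $w\geq\pi$ this density fits into one window, and $K=K_0=\pi/2$.

For $w<\pi$, summation of the finite series (\ref{R}) gives
\begin{equation}
R=\alpha_1+\beta_1\cos(2x-b)\ \text{ on }(0,b),\qquad R=\alpha_2+\beta_2\cos(2x-b-w)\ \text{ on }(b,w). \label{Rwell}
\end{equation}
The integrals of $1/R$ over the two pieces are $I_1$ and $I_2$. On piece $j$ and its translates, (\ref{theta}) gives $q=1+(C^2-d_j^2)/R^2$. Hence
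\begin{equation}
B=\int_0^wqR\,dx=\frac\pi2+\frac{\pi^2}{I_1+I_2}-d_1^2I_1-d_2^2I_2,
\end{equation}
which is the first line of (\ref{well}) provided that $D\geq0$. Since $S'''=-4S'$ and $T'''=-4T'$ between the jumps,
\begin{equation}
D=\frac{4(C^2-d_j^2)}{R^2}\,(TS'-ST'). \label{Dwell}
\end{equation}
The last factor is a sum of positive terms $2\rho(u)\rho(v)(\cot u-\cot v)$ with $0<u<v<\pi$. It remains to compare $C$ with $d_j$.

If $N\geq2$, then $w\leq\pi/2$. Thus $|\beta_1|\leq1/2$, and both $\beta_2$ and the second cosine in (\ref{Rwell}) are nonnegative. So $R\geq N/2$, and
\begin{equation}
C\geq\frac{\pi N}{2w}\geq\frac{N^2}2>\frac{N+1}2\geq d_j.
\end{equation}
If $N=1$, then $b=\pi-w$ and
\begin{equation}
d_1=\sin b,\qquad d_2=0,\qquad I_1=\frac\pi{2\sin b},\qquad I_2=2\cot b.
\end{equation}
Now $C\geq d_1$ is equivalent to $\cos b\leq\pi/4$, that is, to $w\leq w_c$. The first line of (\ref{well}) is proved.

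For $w_c\leq w<\pi$ we have $N=1$ and $I_1\leq I_2$, and the argument of section III can be refined. Take any $P$ of finite energy, and let $\Theta_1$ and $\Theta_2$ be the lengths of the path of $\mathbf e$ over $(0,b)$ and $(b,w)$. The last term of (\ref{polar}) contributes at least $\Theta_j^2/I_j$ on piece $j$. Moreover, (\ref{born}) and the Schwarz inequality give $\int|\phi'|^2dP\geq[(\sqrt\rho)']^2$, so on $(0,b)$,
\begin{equation}
|\Phi'|_P^2\geq\cos^2x+\cos^2(x+w)=\left[(\sqrt R)'\right]^2+\frac{\sin^2b}R. \label{extra}
\end{equation}
The contribution on the first piece is therefore also at least $I_1\sin^2b=\pi^2/4I_1$, and we may replace $\Theta_1$ by $\bar\Theta_1=\max(\Theta_1,\pi/2)$. The identity in (\ref{extra}), together with $R=\rho$ on $(b,w)$, shows that $\int_0^w[(\sqrt R)']^2dx=\pi/2-\pi^2/4I_1$. Using $I_1\leq I_2$ and $\bar\Theta_1+\Theta_2\geq\pi$, we find that the energy of $P$ exceeds $\pi/2$ by at least
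\begin{equation}
\frac{\bar\Theta_1^2-\pi^2/4}{I_1}+\frac{\Theta_2^2}{I_2}\geq\frac{\bar\Theta_1^2+\Theta_2^2-\pi^2/4}{I_2}\geq\frac{\pi^2}{4I_2}=\frac{\pi^2}8\tan b.
\end{equation}
This value is reached by the two operators $\cos\eta(\hat x)$ and $\sin\eta(\hat x)$, where
\begin{equation}
\eta(x)=\frac\pi4\left(1-\tan b\cot x\right)\ \text{ for }b\leq x\leq w, \label{two}
\end{equation}
with $\eta=0$ to the left and $\eta=\pi/2$ to the right. Their windows are $[0,w]$ and $[b,\pi]$, and they add the energy $\int\rho\,\eta'^2dx=(\pi^2/8)\tan b$. This completes the proof of (\ref{well}).

Three consequences deserve mention. 1. For $\pi/2\leq w\leq w_c$ the result simplifies to
\begin{equation}
\frac{\Delta E}{E_n}=\frac{3\pi+4\cos w}{\pi-4\cos w}\,\sin w.
\end{equation}
2. If $a/n\varepsilon$ is an integer $N$, then $\Delta E=(N^2-1)E_n$, and the final energy is $\pi^2\hbar^2/2m\varepsilon^2$. For every other width the final energy is larger. This is evident for $w>\pi$, and for $w<\pi$ the jumps of $R''$ exclude (\ref{harm}). 3. The nature of the best apparatus changes at $w_c$. For $w\geq w_c$, two outcomes per nodal interval are enough. For $w<w_c$, (\ref{Dwell}) is positive on an interval, so $\mu$ has a continuous part. By uniqueness, no measurement with finitely or countably many windows is then optimal.

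\section{Energy transfer in the harmonic oscillator and in other potentials}

For the ground state of an oscillator of frequency $\omega$, we measure lengths in units of $\sqrt{\hbar/2m\omega}$, so that $\rho=e^{-x^2/2}/\sqrt{2\pi}$. \textit{For every $\varepsilon>0$ the least energy transfer is}
\begin{equation}
\frac{\Delta E}{\hbar\omega}=\int_0^\varepsilon\frac{R'^2}{4R}\,dx+\pi^2\left(\int_0^\varepsilon\frac{dx}R\right)^{-1}-\frac14,\qquad
R=\frac1\varepsilon\left(1+2\sum_{l\geq1}\xi^{l^2}\cos lkx\right), \label{osc}
\end{equation}
\textit{where $k=2\pi/\varepsilon$ and $\xi=e^{-k^2/2}$.}

The series for $R$ is Poisson's formula, and we have to show that $D\geq0$. From (\ref{D}),
\begin{equation}
D=\sum_{u\leq x<v}\rho(u)\rho(v)(v-u)\left(u^2+uv+v^2-3+4q\right),
\end{equation}
where $u$ and $v$ run over the points $x+l\varepsilon$. Let $t\in[0,\varepsilon/2]$ be the distance from $x$ to the nearest odd multiple of $\varepsilon/2$. Then
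\begin{equation}
u^2+uv+v^2=\frac34(u+v)^2+\frac14(v-u)^2\geq3t^2+\frac{\varepsilon^2}4,
\end{equation}
because either $v-u=\varepsilon$ and $|u+v|\geq2t$, or $v-u\geq2\varepsilon$. It is thus sufficient to prove that
\begin{equation}
Y\equiv4q+3t^2+\varepsilon^2/4-3>0.
\end{equation}
The function $q$ is even and periodic, so only half a period need be examined.

Suppose first that $\varepsilon^2\leq13$. Then $\xi<0.22$ and $r\equiv\varepsilon R>0.55$. The function $u_0$ of (\ref{uy}) is positive on $(0,\varepsilon)$ and obeys $u_0''+qu_0=0$. Integration by parts gives $\int_0^\varepsilon(4q-k^2)u_0\sin(kx/2)dx=0$, so $4q-k^2$ has a zero in $[0,\varepsilon/2]$. From $LR=0$ we have $[(4q-k^2)r^2]'=-2r(r'''+k^2r')$. We integrate from that zero and use $\int_0^{\varepsilon/2}2r\,dx=\varepsilon$, obtaining
\begin{equation}
|4q-k^2|\,r^2\leq\varepsilon\max|r'''+k^2r'|\leq4\pi k^2\sum_{l\geq2}l(l^2-1)\xi^{l^2}<0.18\,k^2.
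\end{equation}
Hence $4q>0.4k^2>\pi^2/\varepsilon^2$, and $Y>\pi^2/\varepsilon^2+\varepsilon^2/4-3\geq\pi-3>0$.

Suppose next that $\varepsilon^2\geq13$. Put $x=\varepsilon/2+t$, $z=\varepsilon t/2$, $Z=\varepsilon^2/4$, $Q=e^{-\varepsilon^2}$ and $R_*=R(\varepsilon/2)$, so that $0\leq z\leq Z$. Jacobi's triple product,
$\sum_lQ^{l(l+1)/2}\zeta^l=\prod_{l\geq1}(1-Q^l)(1+Q^l\zeta)(1+Q^{l-1}/\zeta)$,
turns (\ref{R}) into
\begin{equation}
R=R_*\,e^{g(t)-t^2/2}\cosh z,\qquad g(t)=\sum_{l\geq1}\ln\frac{(1+Q^le^{\varepsilon t})(1+Q^le^{-\varepsilon t})}{(1+Q^l)^2}. \label{product}
\end{equation}
Here $g(0)=g'(0)=0$ and
\begin{equation}
0\leq g''\leq\varepsilon^2\sqrt Q\,\frac{1+Q}{1-Q}<0.02. \label{g}
\end{equation}
It follows that $R\leq R_*\cosh z$ and $I\leq4\Gamma/\varepsilon R_*$, where $\Gamma=\int_0^Ze^{z^2/2Z}\sech z\,dz$. Convexity gives $e^{z^2/2Z}-1\leq(z/Z)(e^{z/2}-1)$, and $\sech z\leq2e^{-z}$. Therefore
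\begin{equation}
\Gamma\leq\frac\pi2+2\max_{z\geq0}\left[ze^{-z/3}\cdot e^{-z/6}\left(1-e^{-z/2}\right)\right]\leq\frac\pi2+2\cdot\frac3e\cdot\frac3{4^{4/3}}<2.62,
\end{equation}
where the two factors have been maximized separately. Consequently
\begin{equation}
4C^2/R^2\geq(\pi/\Gamma)^2Z\sech^2z\geq1.43\,Z\sech^2z.
\end{equation}
With $\ell=\ln R$ we have $4q=4C^2/R^2-2\ell''-\ell'^2$. By (\ref{product}) and (\ref{g}), $\ell'=(\varepsilon/2)\tanh z-\lambda t$ with $0.98\leq\lambda\leq1$. Since $z\geq\tanh z$,
\begin{equation}
\ell'^2\leq(Z-1.96)\tanh^2z+t^2,\qquad\ell''\leq Z\sech^2z-0.98.
\end{equation}
Collecting the terms, we find
\begin{equation}
Y\geq0.43\,Z\sech^2z+1.96\tanh^2z+2t^2-1.04.
\end{equation}
This is positive, because $0.43Z>1.39$ and $\sech^2z+\tanh^2z=1$. Equation (\ref{osc}) is proved for all $\varepsilon$.

For $\varepsilon\geq2\pi$, the bounds (\ref{known}) only say that $0\leq\Delta E/\hbar\omega\leq\pi^2/\varepsilon^2$. The true behavior follows by integrating (\ref{osc}) by parts,
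\begin{equation}
\frac{\Delta E}{\hbar\omega}=\frac{\pi^2}I-\frac14\int_{-\varepsilon/2}^{\varepsilon/2}R\left(Z\sech^2z+g''\right)dt.
\end{equation}
As $\varepsilon\to\infty$ we have $R_*\sim2\rho(\varepsilon/2)$, and the term with $g''$ is negligible by (\ref{g}). Dominated convergence in $z$ shows that the other two terms are asymptotic to $\pi\varepsilon R_*/2$ and $-\pi\varepsilon R_*/8$. Thus
\begin{equation}
\Delta E\sim\frac{3\sqrt{2\pi}}8\,\hbar\omega\,\varepsilon\,e^{-\varepsilon^2/8},\qquad\varepsilon\to\infty. \label{asym}
\end{equation}

We turn to a general real bound state of energy $E$, obeying $\psi''=U\psi$ with $U=2m(V-E)/\hbar^2$. Let $V$ be of class $C^1$ on the line, or on a closed interval or half-line with hard walls. If the domain is unbounded, assume that for large $|x|$
\begin{equation}
U\geq\kappa^2,\qquad|U'|\leq A\left(1+U/|x|\right), \label{hyp}
\end{equation}
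with positive constants $\kappa$ and $A$. This includes every level of every confining polynomial potential. \textit{For each such state there is an $\varepsilon_0>0$ such that}
\begin{equation}
\Delta E=\frac{\hbar^2}{2m}\sum_JB[\rho_J]-\frac{\langle\hat p^2\rangle}{2m}\qquad\text{for all }\varepsilon<\varepsilon_0. \label{general}
\end{equation}

In a left tail we may take $\psi>0$. It is convex there and tends to zero together with $\psi'$, so integration of $(\psi'^2)'\geq\kappa^2(\psi^2)'$ gives $\psi'\geq\kappa\psi$. The right tail is similar. By (\ref{hyp}), $U$ and $U'$ grow at most polynomially. Hence $\rho$, $\rho'$, $\rho''$ and $\rho'''=4U\rho'+2U'\rho$ decay exponentially. There are finitely many nodes, so by (\ref{nodes}) it suffices to prove $D\geq0$ for a single $\rho_J$, which we normalize and call $\rho$.

The function $R''$ has zero mean, and its variation over a period is at most the total variation of $\rho''$. Thus, uniformly in $x$ as $\varepsilon\to0$,
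\begin{equation}
R''=O(1),\qquad R'=O(\varepsilon),\qquad R=1/\varepsilon+O(\varepsilon^2). \label{Rsmall}
\end{equation}
Between the jumps, the sums $R'''$, $S$ and $S'''$ are $O(1/\varepsilon)$. Also $S'=\rho(x)/\varepsilon+O(1)$, since $\varepsilon S'$ is a Riemann sum of $\rho'$, which has bounded variation. Equations (\ref{theta}) and (\ref{L}) then give $q=\pi^2/\varepsilon^2+O(\varepsilon)$ and $q'=O(1)$.

Choose $x_1\in J$, independently of $\varepsilon$, such that on the part of $J$ to its left $\rho'\geq2\kappa\rho$, while $U$ and $4\kappa U+U'$ are bounded from below. At an infinite end this is possible by (\ref{hyp}). At a finite end it is possible with any $\kappa>0$, because $\rho'/\rho\to\infty$. On that part, for small $\varepsilon$,
\begin{equation}
L\rho=4(q+U)\rho'+2(q'+U')\rho\geq\left[8\kappa(q+U)+2q'+2U'\right]\rho\geq0.
\end{equation}
Since $q$ is periodic, $LS(x)=\sum_{l\leq0}(L\rho)(x+l\varepsilon)\geq0$ for $x\leq x_1$. In the same way $L\rho\leq0$ to the right of some $x_2\in J$, and there $LS=-LT\geq0$. On $[x_1,x_2]$ the density has a positive minimum, and $LS=4\pi^2\rho/\varepsilon^3+O(\varepsilon^{-2})>0$. Hence $D=R\,LS\geq0$, and (\ref{general}) is proved.

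As $R-1/\varepsilon$ has zero mean, (\ref{Rsmall}) gives $B=\pi^2/\varepsilon^2+O(\varepsilon^4)$. For narrow windows we therefore have
\begin{equation}
\Delta E=\frac{\pi^2\hbar^2}{2m\varepsilon^2}-\frac{\langle\hat p^2\rangle}{2m}+O(\varepsilon^4). \label{narrow}
\end{equation}

\section{Comments on the ground state of the slit}

Our results give a precise form to the suggestion \cite{ye} that only the ground state of the slit is relevant. In the cases above with $K=B$, each optimal state $u_y$ is positive inside its window, vanishes at the edges and obeys $u_y''+qu_y=0$. It is thus the ground state of a slit with hard walls and with the inner potential $-\hbar^2q(x)/2m$. This potential, however, cannot be chosen freely, for it is fixed by the measured state through (\ref{theta}).

In particular the flat slit (\ref{sine}) is exceptional. By (\ref{main}), a measurement obeying (\ref{born}) can leave the particle always in one of the states $\chi_y$ only if the infinitely many conditions (\ref{harm}) hold. For the ground state of the oscillator they fail at every $\varepsilon$. The flat slit gives an excellent approximation to the least final energy when the window is narrow, as (\ref{narrow}) shows. When the window is wider than the wave packet it does not, as (\ref{asym}) shows.

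It should be kept in mind that the optimal operators (\ref{kraus}) are designed for a known state, whereas the lower bounds apply to every apparatus that meets the two requirements of section I. We have counted only the energy received by the particle, and not the work needed to run or reset the apparatus.

\section{Conclusions}

The least energy transfer in a position measurement of finite resolution is attained, and it is given for every state by the variational formula (\ref{dual}). The folded density yields the uncertainty relation (\ref{main}), which is strictly stronger than the bound set by the ground state of the window, apart from exceptional cases. The relation is an equality exactly when (\ref{mu}) is nonnegative, and the optimal collapsed states are then (\ref{uy}).

This solves the problem at every resolution for all levels of the infinitely deep well and for the ground state of the oscillator, and at all sufficiently fine resolutions for the bound states described in section V. The well with $w_c<w<\pi$ shows that (\ref{main}) is not always an equality. For general states violating the positivity condition we have the exact formula (\ref{dual}), but no closed form.

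\begin{thebibliography}{99}
\bibitem{cohen} C. Cohen-Tannoudji, B. Diu, and F. Lalo\"e, \textit{Quantum Mechanics}, Vol. 1 (Wiley, New York, 1977).

\bibitem{ye} J. C. Ye, S. Q. Kuang, Z. Li, S. Dai, and Q. H. Liu, Energy transfer and position measurement in quantum mechanics, arXiv:1808.05165.

\bibitem{bender} C. M. Bender, D. C. Brody, and B. K. Meister, Unusual quantum states: nonlocality, entropy, Maxwell's daemon, and fractals, arXiv:quant-ph/0309119.

\bibitem{sh} T. Sch\"urmann and I. Hoffmann, A closer look at the uncertainty relation of position and momentum, Found. Phys. \textbf{39}, 958 (2009), arXiv:0811.2582.

\bibitem{bobkov} S. G. Bobkov, G. P. Chistyakov, and F. G\"otze, Fisher information and the central limit theorem, arXiv:1204.6650, Proposition 3.3.

\bibitem{ims} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \textit{Schr\"odinger Operators} (Springer, Berlin, 1987), Chap. 3.

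\bibitem{blw} P. Busch, P. Lahti, and R. F. Werner, Measurement uncertainty relations, J. Math. Phys. \textbf{55}, 042111 (2014).

\bibitem{yi} J. Yi, P. Talkner, and Y. W. Kim, Single-temperature quantum engine without feedback control, Phys. Rev. E \textbf{96}, 022108 (2017).

\bibitem{elouard} C. Elouard and A. N. Jordan, Efficient quantum measurement engines, Phys. Rev. Lett. \textbf{120}, 260601 (2018).

\bibitem{difresco} G. Di Fresco, A. Coraggio, A. Silva, and A. Gambassi, Measurement-induced crossover in quantum first-detection times, arXiv:2601.12102.

\bibitem{farokhi} F. Farokhi and H. Sandberg, Ensuring privacy with constrained additive noise by minimizing Fisher information, Automatica \textbf{99}, 275 (2019), arXiv:1808.09565.

\bibitem{lieb} E. H. Lieb, Density functionals for Coulomb systems, Int. J. Quantum Chem. \textbf{24}, 243 (1983).

\bibitem{milne} W. E. Milne, The numerical determination of characteristic numbers, Phys. Rev. \textbf{35}, 863 (1930).

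\bibitem{ehl} P. Exner, E. M. Harrell, and M. Loss, Optimal eigenvalues for some Laplacians and Schr\"odinger operators depending on curvature, Oper. Theory Adv. Appl. \textbf{108}, 47 (1999).

\bibitem{rings} J. Dolbeault, M. J. Esteban, A. Laptev, and M. Loss, Magnetic rings, J. Math. Phys. \textbf{59}, 051504 (2018).
\end{thebibliography}

\end{document}
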